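\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Fur}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The norm of a metaplectic operator]{The norm of a metaplectic operator between Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a metaplectic operator is bounded from $W(\Fur L^{p_1},L^{q_1})$ to $W(\Fur L^{p_2},L^{q_2})$, and we compute its norm up to constants independent of the symplectic matrix. The result holds for every matrix and for all exponents $0<p_1,q_1,p_2,q_2\le\infty$. It gives the optimal fixed-time estimates in these spaces for all Schr\"odinger equations with a real quadratic Hamiltonian.
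\end{abstract}

\maketitle

\section{Introduction}

Wiener amalgam spaces, which go back to Feichtinger \cite{Fe}, measure the local regularity and the global size of a distribution by two independent norms. We deal with the spaces $W^{p,q}=W(\Fur L^p,L^q)$, whose local component is $\Fur L^p$ and whose global component is $L^q$. They are the Fourier images of the modulation spaces $M^{p,q}$. The metaplectic representation \cite{Fo} attaches to each
\[
S=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in Sp(d,\R)
\]
a unitary operator $\mu(S)$ on $L^2(\R^d)$, which extends to tempered distributions. Our subject is the dependence on $S$ of
\[
N=N(S;p_1,q_1,p_2,q_2)=\|\mu(S)\|_{W^{p_1,q_1}\to W^{p_2,q_2}}\in(0,\infty].
\]

The study of this quantity was begun by Cordero and Nicola. For $\det B\ne0$ and $1\le p\le q\le\infty$ they proved \cite[Theorem 4.1]{CN} that
\begin{equation}\label{CN}
\|\mu(S)\|_{W^{q,p}\to W^{p,q}}\lesssim|\det B|^{\frac1q-\frac1p-\frac32}\,\big|\det\big((I+B^TB)(B+iA)(B+iD)\big)\big|^{\frac12}.
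\end{equation}
They also gave a second bound for $(p,q)=(1,\infty)$ and $\det A\neq0$, and a refinement for symmetric $B$. Later work has settled several special cases. For dilations of a single space $M^{p,q}$, $1\le p,q\le\infty$, the exponents of Sugimoto and Tomita \cite{ST} and of \cite{CN} were upgraded to two-sided bounds, for all matrices, by Guo, Luo and Zhao \cite{GLZ}. For the spaces $M^{p,p}$, bounds in terms of the singular values of $S$ are due to Cauli, Nicola and Tabacco \cite{CaNT} and to Cordero, Nicola and Trapasso \cite{CNT}; see also \cite{GRT} for weighted spaces. F\"uhr and Shafkulovska \cite{FS} found the matrices for which $\mu(S)$ preserves $M^{p,q}$. The free Schr\"odinger propagator is treated in \cite{CN2,ZG}, and related boundedness results for Fourier integral operators are in \cite{CN3}. To our knowledge, the order of $N$ for a general $S$ has remained unknown, even for the pair of spaces in \eqref{CN}.

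In this paper we find it for all $S$ and all exponents. For a real matrix $X$ put $\Theta(X)=\det(I+X^TX)^{1/2}=\det(I+XX^T)^{1/2}$, and let
\begin{equation}\label{inv}
\alpha=\Theta(A\ \ B),\qquad \beta=\Theta(B),\qquad \delta=\Theta\binom BD,\qquad \sigma=\Theta(S).
\end{equation}
From these we form
\begin{equation}\label{ns}
n_{gg}=\beta,\quad n_{gl}=\frac\delta\beta,\quad n_{lg}=\frac\alpha\beta,\quad n_{ll}=\frac{\sigma\beta}{\alpha\delta},\qquad m=\frac{\alpha\delta}{\sigma|\det B|}.
\end{equation}
The exponents enter through
\[
u_1=\frac12-\frac1{p_1},\quad v_1=\frac12-\frac1{q_1},\quad u_2=\frac1{p_2}-\frac12,\quad v_2=\frac1{q_2}-\frac12 .
\]
Our main result (Theorem \ref{main}) is the following.

\medskip
{\it Let $0<p_1,q_1,p_2,q_2\le\infty$. Then $N$ is finite if and only if
\begin{equation}\label{adm}
q_1\le q_2;\qquad q_1\le p_2\ \text{ and }\ p_1\le q_2\ \text{ if }B\neq0;\qquad p_1\le p_2\ \text{ if }\det B=0.
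\end{equation}
In that case $N\asymp\Phi$, uniformly in $S$, where
\begin{equation}\label{Phi}
\begin{split}
\Phi={}&n_{gg}^{\max\{v_1,v_2\}}\;n_{gl}^{\max\{v_1,u_2,v_1+2u_2\}}\;n_{lg}^{\max\{u_1,v_2,v_2+2u_1\}}\;n_{ll}^{\max\{u_1,u_2,u_1+u_2\}}\\
&\times m^{(u_1+u_2)_+}\,\min\{n_{gg},n_{ll}\}^{(\min\{v_1,v_2\}-\max\{u_1,u_2\})_+}.
\end{split}
\end{equation}}

\noindent If $\det B=0$, the exponent of $m$ vanishes and that factor is omitted. For example, the optimal form of \eqref{CN} at $(p,q)=(1,\infty)$ is
\begin{equation}\label{disp}
\|\mu(S)\|_{W(\Fur L^\infty,L^1)\to W(\Fur L^1,L^\infty)}\asymp\frac1{|\det B|}\Big(\frac{\alpha\delta}\beta\Big)^{1/2}.
\end{equation}
For $A=D=0$, $B=bI$ and $0<b\le1$, this is of order $b^{-d}$, whereas the bounds of \cite{CN} are of order $b^{-3d/2}$.

The following picture explains the notation. The operator $\mu(S)$ behaves like a finite Fourier transform of size $\sigma=n_{gg}n_{gl}n_{lg}n_{ll}$, tensored with an identity. Its variables fall into four groups, according to whether they are global or local for the source space and for the target space. The number $m$ is the size of the part of the identity that is local for both. The last factor of \eqref{Phi} comes from functions that couple two of the groups. Because of it, the norm is not multiplicative under tensor products (Subsection \ref{aniso}).

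The upper bound reduces to a few endpoint estimates. They rest on the Gabor matrix bound of \cite{CNT}, a $TT^*$ argument, and a Bernstein-type inequality with a window adapted to $S$. (Bernstein inequalities are used for related operators in \cite{CN3}, and interpolation from finitely many exponents is the method of \cite{ST,CN}.) For the lower bound we place wave packets on sets defined by mixed-radix expansions, like those of the Cooley--Tukey factorization \cite{CT}, and superpose them with random signs. These tools are developed in Section 3. The theorem is proved in Section 4 and applied to the Schr\"odinger equation in Section 5.

\medskip
\textbf{Notation.} Constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and constants called $C_0$, depend only on $d$ and on the exponents, unless stated otherwise. We write $\la z\ra=(1+|z|^2)^{1/2}$, $t_+=\max\{t,0\}$, and $x(z)=x$ for $z=(x,\xi)\in\R^{2d}$. The closed unit balls of $\R^d$ and $\R^{2d}$ are $\BB_d$ and $\BB$. For a symmetric convex body $K$, $|K|$ is its volume and $K^\circ$ its polar, and $K\preceq K'$ means $K\subset C_0K'$. A set is $K$-separated if no difference of two distinct points of it lies in $K$. Exponents satisfying \eqref{adm} are called \emph{admissible} for $S$.

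\section{Function spaces and preliminaries}

\subsection{Wiener amalgam spaces} (\cite{Fe,GS,Gr,To}).
Let $\rho(x,\xi)f(t)=e^{-\pi ix\cdot\xi}e^{2\pi i\xi\cdot t}f(t-x)$, $\f(t)=2^{d/4}e^{-\pi|t|^2}$ and $\f_z=\rho(z)\f$. Put $V_\psi f(z)=\la f,\rho(z)\psi\ra$ and $V=V_\f$. Then
\[
f=\int Vf(z)\f_z\,dz,\qquad |\la\f_z,\f_w\ra|=e^{-\pi|z-w|^2/2}.
\]
For $0<p,q\le\infty$ and $f\in\cS'(\R^d)$ we set
\[
\|F\|_{p,q}=\big\|\,\|F(x,\xi)\|_{L^p_\xi}\big\|_{L^q_x},\qquad \|f\|_{W^{p,q}}=\|Vf\|_{p,q}.
\]
In particular $W^{2,2}=L^2$, and $\|\cdot\|_{W^{p,q}}^r$ is subadditive for $r=\min\{1,p,q\}$. The space $\ell^{p,q}(\Z^{2d})$ is defined with the same order of the variables. We write $[F]_{p,q}$ for the $\ell^{p,q}$ norm of the suprema of $|F|$ over the cubes $k+[0,1)^{2d}$, $k\in\Z^{2d}$. The next lemma is standard \cite{GS,To}; we include the proof because we need uniformity in the window.

\begin{lemma}\label{basic}
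Let $\psi\in\cS(\R^d)$ with $\|\psi\|_2=1$. Then
\[
[V_\psi f]_{p,q}\asymp\|f\|_{W^{p,q}},\qquad
\Big\|\sum_ic_i\rho(z_i)\psi\Big\|_{W^{p,q}}\lesssim\Big\|\Big(\sum_{z_i\in k+[0,1)^{2d}}|c_i|\Big)_k\Big\|_{\ell^{p,q}}.
\]
The constants depend on $\psi$ only through bounds for $\sup_z\la z\ra^n|V\psi(z)|$, $n\ge0$.
\end{lemma}

\begin{proof}
Let $r=\min\{1,p,q\}$. The function $e^{\pi|\zeta|^2/2}|Vf(z+\zeta)|$ is the modulus of an entire function on $\mathbb C^d$. Hence $|Vf(z)|^r\lesssim\int_{z+\BB}|Vf|^r$, and Young's inequality in $L^{p/r,q/r}$ gives $[Vf]_{p,q}\lesssim\|Vf\|_{p,q}$. The reverse inequality is trivial. The rest follows from $|V_\psi f|\le|Vf|*|V_\psi\f|$, $|Vf|\le|V_\psi f|*|V\psi|$, $|V\rho(z)\psi|=|V\psi(\cdot-z)|$ and $\ell^{p,q}*\ell^r\subset\ell^{p,q}$.
\end{proof}

Thus $W^{p,q}$ increases with $p$ and $q$. Fix a real $\chi\in C_0^\infty((-1,1)^d)$ with $\sum_{k\in\Z^d}\chi(\cdot-k)^2=1$, so that $\|\chi\|_2=1$. Expanding $\chi(\cdot-k)f$ in a Fourier series gives, in $\cS'$,
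\begin{equation}\label{dec}
f=\sum_{k\in\Z^d}f_k,\qquad f_k=\chi(\cdot-k)^2f=\sum_{j\in\Z^d}c_{k,j}\,\rho(k,j/2)\chi,
\end{equation}
with $c_{k,j}=2^{-d}V_\chi f(k,j/2)$. By Lemma \ref{basic},
\begin{equation}\label{dec2}
\|c\|_{\ell^{p,q}}\lesssim\|f\|_{W^{p,q}},\qquad \|f_k\|_{W^{p,q}}\lesssim\|c_{k,\cdot}\|_{\ell^p}.
\end{equation}

\subsection{The metaplectic representation} (\cite{Fo,dG}).
The operator $\mu(S)$ is determined, up to a unimodular factor that plays no role here, by $\mu(S)\rho(z)=\rho(Sz)\mu(S)$. The other usual convention changes the signs of $B$ and $C$, which does not affect \eqref{inv}. If $U$ is symplectic and orthogonal, then $\mu(U)\f_z=c_U\f_{Uz}$ with $|c_U|=1$. We fix an Euler decomposition
\[
S=U_2\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}U_1^{-1},\qquad \lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d),\quad\lambda_j\ge1,
\]
with $U_1,U_2$ symplectic and orthogonal. We put $L=\lambda+\lambda^{-1}$, so that $\det L=\sigma$. The Gabor matrix of $\mu(S)$ is $G(w,z)=\la\mu(S)\f_z,\f_w\ra$.

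\begin{lemma}\label{gabor}
\emph{(i)} For $s,\tau\in\R^d$ let $z(s)=U_1(0,s)$ and $w(\tau)=U_2(L\tau,0)$. Then, for a unimodular constant $c$,
\begin{equation}\label{kernel}
G(w(\tau),z(s))=c\,2^{d/2}\sigma^{-1/2}e^{2\pi is\cdot\tau}\prod_{j=1}^d\exp\Big(-\pi\frac{s_j^2+L_j^2\tau_j^2}{1+\lambda_j^2}\Big).
\end{equation}
\emph{(ii)} With $\Sigma=I+SS^T$, we have $|G(w,z)|=2^{d/2}\sigma^{-1/2}e^{-\pi|\Sigma^{-1/2}(w-Sz)|^2}$.

\noindent\emph{(iii)} With $\Sigma_0=I+AA^T+BB^T$, for $0<p\le\infty$ and every $n$,
\[
\|V\mu(S)\chi(y,\cdot)\|_{L^p}\lesssim_n\sigma^{-1/2}(\sigma/\alpha)^{1/p}\la\Sigma_0^{-1/2}y\ra^{-n}.
\]
\end{lemma}

\begin{proof}
We may take $U_1=U_2=I$ in (i) and (ii). Then $\mu(S)f(t)=(\det\lambda)^{-1/2}f(\lambda^{-1}t)$, and (i) is a product of one-dimensional Gaussian integrals. Part (ii) follows, because $|G(w,z)|$ depends only on $w-Sz$ and $w(\tau)-Sz(s)$ runs through $\R^{2d}$.

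Since $\|\Sigma^{-1/2}S\|\le1$, part (ii) gives
\[
|V\mu(S)\chi(w)|\le\int|G(w,z)||V\chi(z)|\,dz\lesssim_n\sigma^{-1/2}\la\Sigma^{-1/2}w\ra^{-n}
\]
for all $n$; this is a case of \cite[Theorem 1.1]{CNT}. The upper left block of $\Sigma$ is $\Sigma_0$. Completing the square, $|\Sigma^{-1/2}(y,\eta)|^2=|\Sigma_0^{-1/2}y|^2+|\Sigma_1^{-1/2}(\eta-\eta_y)|^2$, where $\eta_y$ depends only on $y$ and $\det\Sigma_1=\det\Sigma/\det\Sigma_0=\sigma^2/\alpha^2$. Integration in $\eta$ gives (iii).
\end{proof}

We have
\[
S^{-1}=\begin{pmatrix}D^T&-B^T\\-C^T&A^T\end{pmatrix}.
\]
Hence passing to $S^{-1}$ exchanges $\alpha$ and $\delta$ and preserves $\beta$, $\sigma$ and $|\det B|$. The conditions \eqref{adm} read $v_1+v_2\le0$; $v_1+u_2\le0$ and $u_1+v_2\le0$ if $B\ne0$; $u_1+u_2\le0$ if $\det B=0$. Therefore both \eqref{adm} and $\Phi$ are invariant under
\begin{equation}\label{sym}
(S;u_1,v_1,u_2,v_2)\longmapsto(S^{-1};u_2,v_2,u_1,v_1).
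\end{equation}
When $B=0$ we have $D^T=A^{-1}$, $\beta=1$ and $\alpha=\delta|\det A|$.

\subsection{Duality and interpolation}\label{interp}
Let all the exponents lie in $[1,\infty]$, and let $N^*$ be the best constant in
\[
\Big|\iint G(w,z)F(z)\overline{F'(w)}\,dz\,dw\Big|\le N^*\|F\|_{p_1,q_1}\|F'\|_{p_2',q_2'}
\]
for bounded, compactly supported $F,F'$. Then $N\asymp N^*$. Indeed, $V\mu(S)f(w)=\int G(w,z)Vf(z)\,dz$ converges absolutely when $Vf$ is bounded, so truncation gives $N\le N^*$. Conversely $\|\int F(z)\f_z\,dz\|_{W^{p,q}}\lesssim\|F\|_{p,q}$ by Young's inequality.

The constant $N^*$ is invariant under \eqref{sym}, which we then call \emph{duality}. By the Riesz--Thorin theorem for mixed norms \cite{BP}, $\log N^*$ is a convex function of $(u_1,v_1,u_2,v_2)\in[-\frac12,\frac12]^4$.

\section{Endpoint estimates and test functions}

\subsection{Upper estimates}

\begin{proposition}\label{atoms}
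\emph{(i)} If $\max\{p_1,q_1\}\le\min\{1,p_2,q_2\}$, then $N\lesssim\alpha^{v_2}(\sigma/\alpha)^{u_2}$.

\noindent\emph{(ii)} If $B=0$, $p_1\le p_2\le\min\{1,q_1\}$ and $q_1\le q_2$, then $N\lesssim\delta^{v_1+u_2}\alpha^{v_2}(\sigma/\alpha)^{u_2}$.
\end{proposition}

\begin{proof}
(i) By Lemma \ref{gabor}(iii), $\|\mu(S)\rho(z)\chi\|_{W^{p_2,q_2}}\lesssim\alpha^{v_2}(\sigma/\alpha)^{u_2}$ for all $z$. Now use \eqref{dec}, \eqref{dec2}, and subadditivity with $r=\min\{1,p_2,q_2\}$.

(ii) Put $p=p_2\le1$. Since $x(S(k,j/2))=Ak$, the same lemma gives
\[
\|V\mu(S)f(y,\cdot)\|_{L^p}^p\lesssim\sigma^{-p/2}\frac\sigma\alpha\sum_kK(y,k)\|c_{k,\cdot}\|_{\ell^{p_1}}^p,\qquad K(y,k)=\la\Sigma_0^{-1/2}(y-Ak)\ra^{-d-1}.
\]
We have $K\le1$ and $\int K\,dy\lesssim\alpha$. Also $\sum_kK\lesssim\delta$, because $\Sigma_0^{-1/2}A$ is a contraction whose determinant has modulus $1/\delta$. By interpolation, the kernel $K$ maps $\ell^{q_1/p}$ to $L^{q_2/p}$ with norm $O(\delta^{1-p/q_1}\alpha^{p/q_2})$. Taking $p$-th roots proves the claim.
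\end{proof}

\begin{proposition}\label{TT}
For every $S$,
\[
N(S;2,1,2,\infty)\lesssim\beta^{-1/2},\qquad N(S;1,2,2,\infty)\lesssim(\beta/\alpha)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $f\in L^2$ and $X=S^{-1}\binom0I=\binom{-B^T}{A^T}$. By Plancherel's theorem and the identity $\f(t)^2=\int e^{-\pi|\eta|^2/2}e^{2\pi i\eta\cdot t}d\eta$,
\begin{align*}
\|V\mu(S)f(y,\cdot)\|_{L^2}^2&=\int\f(t-y)^2|\mu(S)f(t)|^2dt\le\int e^{-\pi|\eta|^2/2}|\la\rho(X\eta)f,f\ra|\,d\eta\\
&\le\iint|Vf(z)||Vf(z')|\,\gamma(z'-z)\,dz\,dz',
\end{align*}
where $\gamma(\zeta)=\int e^{-\pi(|\eta|^2+|\zeta-X\eta|^2)/2}d\eta$. This is a Gaussian of mass $\asymp1$ whose covariance is a fixed multiple of $I+XX^T$. That matrix has determinant $\alpha^2$, and its upper left block $I+B^TB$ has determinant $\beta^2$. Hence $\|\gamma\|_{1,\infty}\asymp1/\beta$ and $\|\gamma\|_{\infty,1}\asymp\beta/\alpha$. By Young's inequality, the double integral is at most $\|\gamma\|_{1,\infty}\|Vf\|_{2,1}^2$, and also at most $\|\gamma\|_{\infty,1}\|Vf\|_{1,2}^2$.
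\end{proof}

\begin{proposition}\label{bern}
Suppose that $q_1\le\min\{1,p_2,q_2\}$.

\noindent\emph{(i)} If $\det B\ne0$ and $\tilde p\ge p_2$, then $N\lesssim(\delta/|\det B|)^{1/p_2-1/\tilde p}\,N(S;p_1,q_1,\tilde p,q_2)$.

\noindent\emph{(ii)} If $B=0$ and $\tilde q\ge q_2$, then $N\lesssim\alpha^{1/q_2-1/\tilde q}\,N(S;p_1,q_1,p_2,\tilde q)$.
\end{proposition}

\begin{proof}
The pre-Iwasawa decomposition \cite[Section 2.2]{dG} gives
\[
S^{-1}=\begin{pmatrix}I&0\\P&I\end{pmatrix}\begin{pmatrix}R_0&0\\0&R_0^{-1}\end{pmatrix}U,\qquad R_0=(D^TD+B^TB)^{1/2},
\]
with $P$ symmetric and $U$ symplectic and orthogonal. Let $\psi=\mu(U)^{-1}\chi$. Since $|V\psi(z)|=|V\chi(Uz)|$, Lemma \ref{basic} holds for $\psi$ uniformly in $S$. Moreover $\mu(S)^{-1}\psi$ is a chirp times a multiple of $\chi(R_0^{-1}\cdot)$, so it is supported in $R_0[-1,1]^d$.

Let $f_k$ be as in \eqref{dec} and $R=(I+R_0^2)^{1/2}$, so that $\det R=\delta$. Comparing supports, we see that $V_\psi\mu(S)f_k(w)=\la f_k,\rho(S^{-1}w)\mu(S)^{-1}\psi\ra$ vanishes unless $w=(y,\eta)$ satisfies
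\begin{equation}\label{supp}
|R^{-1}(D^Ty-B^T\eta-k)|\le C_0.
\end{equation}
The map $w\mapsto R^{-1}(D^Ty-B^T\eta)$ is a contraction. So, with a larger $C_0$, \eqref{supp} holds on every unit cube that meets the support of $V_\psi\mu(S)f_k$.

If $\det B\ne0$, each section $y=\text{const}$ of the set \eqref{supp} has measure $O(\delta/|\det B|)$. H\"older's inequality in the inner sum of $[\,\cdot\,]_{p_2,q_2}$ then gives
\[
\|\mu(S)f_k\|_{W^{p_2,q_2}}\lesssim(\delta/|\det B|)^{1/p_2-1/\tilde p}\|\mu(S)f_k\|_{W^{\tilde p,q_2}}.
\]
If $B=0$, \eqref{supp} confines $y$ to a set of measure $O(\delta/|\det D|)=O(\alpha)$, and we use H\"older's inequality in the outer sum instead. In both cases we conclude by summing over $k$ with the exponent $r=\min\{1,p_2,q_2\}\ge q_1$ and using \eqref{dec2}.
\end{proof}

\subsection{Sums of wave packets}
A \emph{strip} is a set $\{z:|x(z)-x_0|\le1\}$. For $g,l\gtrsim1$, we call a finite family $(z_i)$ in $\R^{2d}$ a \emph{$(g,l)$-family} if each unit ball contains $O(1)$ of its members, each strip contains $O(l)$ of them, and $O(g)$ strips contain them all. For such a family and $|c_i|=1$, Lemma \ref{basic} gives
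\begin{equation}\label{family}
\Big\|\sum_i c_i\f_{z_i}\Big\|_{W^{p,q}}\lesssim g^{1/q}l^{1/p},\qquad 0<p,q\le\infty.
\end{equation}
We say that $(g_1,l_1,g_2,l_2)$ is \emph{realized} if there are two such sums, $f$ over a $(g_1,l_1)$-family and $h$ over a $(g_2,l_2)$-family, with
\[
|\la\mu(S)f,h\ra|\gtrsim(g_1l_1g_2l_2)^{1/2}.
\]
This holds for $S$ if and only if $(g_2,l_2,g_1,l_1)$ is realized for $S^{-1}$.

\begin{lemma}\label{real}
If $(g_1,l_1,g_2,l_2)$ is realized, then $N\gtrsim g_1^{v_1}l_1^{u_1}g_2^{v_2}l_2^{u_2}$ for all exponents.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1]$ so that $1/p=\frac12+\theta u_2$ and $1/q=\frac12+\theta v_2$ lie in $[0,1]$. By H\"older's inequality, unitarity and \eqref{family},
\begin{align*}
(g_1l_1g_2l_2)^{1/2}&\lesssim\|\mu(S)f\|_{W^{p,q}}\|h\|_{W^{p',q'}}\\
&\lesssim\|\mu(S)f\|_{W^{p_2,q_2}}^\theta(g_1l_1)^{(1-\theta)/2}g_2^{1/2-\theta v_2}l_2^{1/2-\theta u_2}.
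\end{align*}
So $\|\mu(S)f\|_{W^{p_2,q_2}}\gtrsim(g_1l_1)^{1/2}g_2^{v_2}l_2^{u_2}$. Divide by the bound \eqref{family} for $\|f\|_{W^{p_1,q_1}}$.
\end{proof}

\subsection{A finite Fourier transform inside $\mu(S)$}

\begin{proposition}\label{digits}
Let $\nu=1$ or $\nu=\min\{n_{gg},n_{ll}\}$. Start from $(g_1,l_1,g_2,l_2)=(\nu,1,\nu,1)$. Assign each of the four numbers below either to $f$ or to $h$, and multiply by it the entry shown:
\[
\begin{array}{c|cccc}
&n_{gg}/\nu&n_{gl}&n_{lg}&n_{ll}/\nu\\ \hline
\text{to }f&g_1&g_1&l_1&l_1\\
\text{to }h&g_2&l_2&g_2&l_2
\end{array}
\]
The resulting quadruple is realized, by families $(z_i)$ and $(w_j)$ such that
\begin{equation}\label{plates}
|Sz_i|\lesssim1,\qquad|S^{-1}w_j|\lesssim1.
\end{equation}
\end{proposition}

\begin{proof}
The points will be among the $z(s)$ and $w(\tau)$ of Lemma \ref{gabor}.

\emph{Step 1: four ellipsoids.} Let $P_1$ be the upper right block of $U_1$ and $P_2$ the upper left block of $U_2$. Then $x(z(s))=P_1s$ and $x(w(\tau))=P_2L\tau$. Put
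\[
R_1=\binom{P_1}{L^{-1}},\qquad R_2=\binom{P_2L}{I},
\]
and define ellipsoids in the space of the variable $s$ by
\[
E_0=\{|s|\le1\},\quad E_1=\{|R_1s|\le1\},\quad E_2=\{\tau:|R_2\tau|\le1\}^\circ,\quad E_3=\{|L^{-1}s|\le1\}.
\]
As $\|P_i\|\le1$ and $L\ge I$, we have $E_0\preceq E_i\preceq E_3$ for $i=1,2$.

Suppose that $\cZ\subset C_0E_3$. Then $z(\cZ)$ is a $(g,l)$-family provided that each translate of $E_0$ contains $O(1)$ points of $\cZ$, each translate of $E_1$ contains $O(l)$ of them, and $O(g)$ translates of $E_1$ cover $\cZ$. For $\cT\subset C_0E_0^\circ$ the same holds for $w(\cT)$, with $E_3^\circ$ and $E_2^\circ$ in place of $E_0$ and $E_1$. Such points satisfy \eqref{plates}, and on $\cZ\times\cT$ the product over $j$ in \eqref{kernel} is $\asymp1$.

The Euler decomposition gives
\[
\binom BD=U_2\binom{-LP_1^T}{0}+O(1),\quad (A\ \ B)=(P_2L\ \ 0)U_1^T+O(1),\quad B=-P_2LP_1^T+O(1).
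\]
A bounded perturbation of $X$ changes each singular value by $O(1)$, and so changes $\Theta(X)$ by a bounded factor. Hence
\begin{equation}\label{vol}
\frac{|E_1|}{|E_0|}=\frac\sigma{\Theta(P_1L)}\asymp\frac\sigma\delta,\qquad\frac{|E_2|}{|E_0|}=\Theta(P_2L)\asymp\alpha,\qquad\frac{|E_3|}{|E_0|}=\sigma,
\end{equation}
and
\begin{equation}\label{vol2}
\Theta(R_1R_2^T)=\Theta\begin{pmatrix}P_1LP_2^T&P_1\\P_2^T&L^{-1}\end{pmatrix}\asymp\beta.
\end{equation}

\emph{Step 2: adapted coordinates.} Make a linear change of coordinates in $s$, and the dual change in $\tau$, so that $E_1$ and $E_2$ have their axes along the coordinate axes, with semi-axes $e_{1,j}$ and $e_{2,j}$ satisfying $\min\{e_{1,j},e_{2,j}\}=1$. This preserves $s\cdot\tau$ and ratios of volumes. Let $J_g=\{j:e_{1,j}<e_{2,j}\}$ and let $J_l$ be its complement. Let $r_j=2^{k_j}$ be the largest power of two not exceeding $\max\{e_{1,j},e_{2,j}\}$. Put
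\[
Q_0=[-1,1]^d,\qquad Q_1=\prod_j[-r_j,r_j],\qquad\Gamma=\prod_jr_j\Z,\qquad\Gamma^*=\prod_jr_j^{-1}\Z.
\]
Then $E_0\preceq Q_0\preceq E_i\preceq Q_1\preceq E_3$ for $i=1,2$. The numbers $(e_{2,j}/e_{1,j})^2$ are the eigenvalues of $R_1^TR_1R_2^TR_2$. So \eqref{vol2} gives the first of the following relations, and \eqref{vol} then gives the others:
\begin{equation}\label{sizes}
\prod_{j\in J_g}r_j\asymp n_{gg},\qquad\frac{|Q_0|}{|E_0|}\asymp n_{lg},\qquad\prod_{j\in J_l}r_j\asymp n_{ll},\qquad\frac{|E_3|}{|Q_1|}\asymp n_{gl}.
\end{equation}
In particular the four numbers are $\gtrsim1$. We may replace $\nu$ by the comparable number $2^\kappa$, equal to $1$ or to the smaller of the two products in \eqref{sizes}.

\emph{Step 3: the two outer layers.} Let $0<\eps<1/2$ be a small constant depending only on $d$. We define sets $\cZ_0,\cT_0,\cZ_2,\cT_2$; those not specified below are $\{0\}$.
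\begin{itemize}
\item If $n_{lg}$ is assigned to $f$, let $\cZ_0$ be a maximal $E_0$-separated subset of $\eps Q_0$. Otherwise let $\cT_0=\Z^d\cap E_0^\circ$.
\item If $n_{gl}$ is assigned to $f$, let $\cZ_2=\Gamma\cap E_3$. Otherwise let $\cT_2$ be a maximal $E_3^\circ$-separated subset of $\eps Q_1^\circ$.
\end{itemize}
By \eqref{sizes} and volume counting, these sets have $\asymp n_{lg}$ and $\asymp n_{gl}$ elements respectively. For the lower bound on the number of lattice points in a symmetric convex body $K$, average over translates of $K/2$ and take differences.

\emph{Step 4: the middle layer.} Lay intervals of lengths $k_j$, $j\in J_g$, end to end starting at $0$. Do the same in a second row for $j\in J_l$. Cut both rows at every endpoint, of either row, that lies in $[0,\kappa]$. This writes each $r_j$ as a product $r_{j,1}r_{j,2}\cdots$ of at most $d+1$ powers of two. The factors coming from $[0,\kappa]$ form \emph{matched pairs} of equal factors, one from each row, and the product of their common values is $\nu$. The unmatched factors in the two rows have products $\asymp n_{gg}/\nu$ and $\asymp n_{ll}/\nu$. We assign them to $f$ or $h$ as these two numbers are assigned.

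Put $\Pi_{j,i}=r_{j,1}\cdots r_{j,i}$ and $\Pi_{j,0}=1$. Consider the vectors
\[
s_j=\sum_ia_{j,i}\,\Pi_{j,i-1},\qquad\tau_j=\sum_i\frac{b_{j,i}}{\Pi_{j,i}},
\]
with integer digits $|a_{j,i}|,|b_{j,i}|\le\eps r_{j,i}$. Since $\eps<1/2$, the vectors determine their digits. Let $\cZ_1$ and $\cT_1$ consist of those $s$ and $\tau$ that obey the following rules.
\begin{itemize}
\item In a matched pair, the two digits $a$ are equal and the two digits $b$ are opposite.
\item An unmatched factor has $b=0$ if it is assigned to $f$, and $a=0$ if it is assigned to $h$.
\end{itemize}
Then $\cZ_1\subset\Z^d\cap C_0\eps Q_1$ and $\cT_1\subset\Gamma^*\cap C_0\eps Q_0$. The term $a_{j,i}b_{j,i'}\Pi_{j,i-1}/\Pi_{j,i'}$ of $s\cdot\tau$ is an integer if $i>i'$, and has modulus at most $\eps^2$ if $i<i'$. The terms with $i=i'$ add up to $\sum a_{j,i}b_{j,i}/r_{j,i}$, which is zero by the rules. So $s\cdot\tau\in\Z+O(\eps)$ on $\cZ_1\times\cT_1$.

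\emph{Step 5: conclusion.} Let $\cZ=\cZ_0+\cZ_1+\cZ_2\subset C_0E_3$ and $\cT=\cT_0+\cT_1+\cT_2\subset C_0E_0^\circ$, regarded as families indexed by triples. On $\cZ_i\times\cT_{i'}$ the product $s\cdot\tau$ is an integer if $i>i'$, is $O(\eps)$ if $i<i'$, and vanishes if $i=i'\in\{0,2\}$. We can therefore fix $\eps$ so that
\begin{equation}\label{coh}
\operatorname{Re}e^{2\pi is\cdot\tau}\ge\tfrac12\qquad\text{on }\cZ\times\cT.
\end{equation}

Write $s=s^0+s^1+s^2$ with $s^i\in\cZ_i$. If $s$ lies in a given translate of $E_1$, there are $O(1)$ choices for $s^2\in\Gamma$, and then $O(1)$ choices for the $J_g$-coordinates of $s^1\in\Z^d$. Conversely, these data confine $s$ to a translate of $C_0E_1$. They take $\asymp g_1$ values, and each value is shared by $\asymp l_1$ members of $\cZ$. If $s$ lies in a given translate of $E_0$, there are $O(1)$ choices for $s^2$, for $s^1$ and for $s^0$ in turn. So $z(\cZ)$ is a $(g_1,l_1)$-family, and $\#\cZ\asymp g_1l_1$.

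The same argument applies to $\tau=\tau^0+\tau^1+\tau^2\in\cT$, with the chain $E_3^\circ\preceq Q_1^\circ\preceq E_2^\circ\preceq Q_0^\circ$. Now a translate of $E_2^\circ$ leaves $O(1)$ choices for $\tau^0\in\Z^d$ and for the $J_g$-coordinates of $\tau^1\in\Gamma^*$. Thus $w(\cT)$ is a $(g_2,l_2)$-family, and $\#\cT\asymp g_2l_2$.

Finally, $g_1l_1g_2l_2\asymp\sigma$. For $f=\sum_{s\in\cZ}\f_{z(s)}$ and $h=\sum_{\tau\in\cT}\f_{w(\tau)}$, \eqref{kernel} and \eqref{coh} give $|\la\mu(S)f,h\ra|\gtrsim\sigma^{-1/2}\,\#\cZ\,\#\cT\asymp\sigma^{1/2}$.
\end{proof}

\subsection{Random superpositions}
Let $Y\subset\R^{2d}$ be finite and $f,h\in L^2$. By averaging over independent random signs, we find signs $\epsilon_\zeta=\pm1$ such that
\begin{equation}\label{signs}
\Big|\Big\la\mu(S)\sum_{\zeta\in Y}\epsilon_\zeta\rho(\zeta)f,\ \sum_{\zeta\in Y}\epsilon_\zeta\rho(S\zeta)h\Big\ra\Big|\ge\#Y\,|\la\mu(S)f,h\ra|.
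\end{equation}
Part (iii) below adapts a device used for dilations in \cite{GLZ}.

\begin{proposition}\label{random}
Let $(g_1,l_1,g_2,l_2)$ be a quadruple from Proposition \ref{digits} with $\nu=1$.

\noindent\emph{(i)} If $n_{ll}$ is assigned to $f$, then $(g_1,l_1,g_2,n_{ll}l_2)$ is realized, by families satisfying \eqref{plates}.

\noindent\emph{(ii)} If $\det B\ne0$, then $(g_1,m'l_1,g_2,m'l_2)$ is realized for some $m'\gtrsim m$. The same holds if we start from the quadruple in \emph{(i)}.

\noindent\emph{(iii)} If $B=0$ and $n_{gl}$ is assigned to $h$, then $(\delta'g_1,l_1,g_2,\delta'l_2)$ is realized for some $\delta'\gtrsim\delta$.
\end{proposition}

\begin{proof}
(i) In the notation of the previous proof, let $\cT'$ consist of the vectors $\tau'$ whose digits are arbitrary for $j\in J_l$ and zero for $j\in J_g$. Then $\#\cT'\asymp n_{ll}$. Also $\cT+\cT'$ is the family that arises when $n_{ll}$ is assigned to $h$, so $w(\cT+\cT')$ is a $(g_2,n_{ll}l_2)$-family. Put $h_{\tau'}=\sum_{\tau\in\cT}\f_{w(\tau+\tau')}$. Factoring out $e^{2\pi is\cdot\tau'}$ in \eqref{kernel} and using \eqref{coh}, we get $|\la\mu(S)\f_{z(s)},h_{\tau'}\ra|\gtrsim\sigma^{-1/2}\#\cT$ for all $s\in\cZ$ and $\tau'\in\cT'$. By Khintchine's inequality in $L^1$, some signed sum $h'=\sum\pm h_{\tau'}$ satisfies
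\[
\sum_{s\in\cZ}|\la\mu(S)\f_{z(s)},h'\ra|\gtrsim\sigma^{-1/2}\,\#\cZ\,\#\cT\,n_{ll}^{1/2}\asymp(\sigma n_{ll})^{1/2}.
\]
It remains to choose the coefficients of $f$ so as to align the phases.

(ii) The map $\Xi\zeta=(x(\zeta),x(S\zeta))$ has determinant $\pm\det B$. Let $\Omega=\Xi^{-1}(\BB_d\times\BB_d)$ and $K=\BB+S^{-1}\BB$, so that $|K|\asymp\sigma$. We have
\[
\Xi(x,\xi)=(x,Ax+B\xi),\qquad\Xi S^{-1}(y,\eta)=(D^Ty-B^T\eta,y).
\]
It follows that
\[
\big(\BB_d+(D^T\ \ {-B^T})\BB\big)\times\big(\BB_d+(A\ \ B)\BB\big)\preceq\Xi(\Omega+K),
\]
whence $|\Omega+K|\gtrsim\alpha\delta/|\det B|$. Let $Y$ be a maximal $K$-separated subset of $\Omega$. Then $\Omega+K\subset Y+2K$, so $m'=\#Y\gtrsim m$.

By \eqref{plates}, if $z_i+\zeta$ and $z_{i'}+\zeta'$ lie in one unit ball, or if $w_j+S\zeta$ and $w_{j'}+S\zeta'$ do, then $\zeta-\zeta'\in C_0K$. So a unit ball meets only $O(1)$ of the translated families. Since $|x(\zeta)|,|x(S\zeta)|\le1$ on $Y$, the points $z_i+\zeta$ form a $(g_1,m'l_1)$-family and the points $w_j+S\zeta$ form a $(g_2,m'l_2)$-family. Now apply \eqref{signs}.

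(iii) Here $g_1\asymp1$, because $n_{gg}=1$. In coordinates given by the singular value decomposition of $A$, we find $\delta'\gtrsim\Theta(A^{-1})=\delta$ points $x_k$, at mutual distances at least $1$, with $|Ax_k|\le1$. As $D$ is invertible, we can choose $\zeta_k=(x_k,\xi_k)$ so that the translates of $(w_j)$ by the vectors $S\zeta_k$ are at mutual distances greater than $2$. Since $x(S\zeta_k)=Ax_k$, they form together a $(g_2,\delta'l_2)$-family. Each strip meets $O(1)$ of the translates of $(z_i)$ by the $\zeta_k$, so these form a $(\delta'g_1,l_1)$-family. Apply \eqref{signs} again.
\end{proof}

\section{Sharp bounds for metaplectic operators}

\begin{theorem}\label{main}
Let $S\in Sp(d,\R)$ and $0<p_1,q_1,p_2,q_2\le\infty$. Then $\mu(S)$ is bounded from $W(\Fur L^{p_1},L^{q_1})$ to $W(\Fur L^{p_2},L^{q_2})$ if and only if \eqref{adm} holds. In that case
\[
C_0^{-1}\Phi\le\|\mu(S)\|_{W(\Fur L^{p_1},L^{q_1})\to W(\Fur L^{p_2},L^{q_2})}\le C_0\Phi,
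\]
where $\Phi$ is given by \eqref{Phi} and $C_0$ depends only on $d$ and on the exponents.
\end{theorem}

For the spaces considered in \cite{CN} the formula simplifies as follows.

\begin{corollary}\label{cor}
Let $1\le p\le q\le\infty$ and $\det B\ne0$. Put $\alpha_*=\alpha/|\det B|$ and $\delta_*=\delta/|\det B|$. Then
\[
\|\mu(S)\|_{W(\Fur L^q,L^p)\to W(\Fur L^p,L^q)}\asymp
\begin{cases}
\delta_*^{\frac1p-\frac1q}\,\sigma^{\frac1q-\frac12},&q\le2,\\[3pt]
\delta_*^{\frac1p-\frac12}\,\alpha_*^{\frac12-\frac1q}\,\beta^{-\min\{\frac1p-\frac12,\frac12-\frac1q\}},&p\le2\le q,\\[3pt]
\alpha_*^{\frac1p-\frac1q}\,\sigma^{\frac12-\frac1p},&p\ge2.
\end{cases}
\]
If $p<q$ and $\det B=0$, the operator is unbounded.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity of \eqref{adm}.} In this paragraph the constants may depend on $S$ and on a vector $\zeta\ne0$. The family $\zeta,2\zeta,\dots,n\zeta$ is an $(n,1)$-family if $x(\zeta)\ne0$, and a $(1,n)$-family if $x(\zeta)=0$. The same holds for $S\zeta$. Apply \eqref{signs} with this family as $Y$ and with $f=h=\f$; note that $G(0,0)\neq0$. Lemma \ref{real} gives $N\gtrsim n^{e_1+e_2}$ for all $n$. Here $e_1$ is $v_1$ or $u_1$ according as $x(\zeta)\ne0$ or $x(\zeta)=0$, and $e_2$ is $v_2$ or $u_2$ according as $x(S\zeta)\ne0$ or $x(S\zeta)=0$. So $N<\infty$ forces $e_1+e_2\le0$.

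A generic $\zeta$ gives $v_1+v_2\le0$. If $B\ne0$, take $\zeta=(0,\xi)$ with $B\xi\ne0$, and then $\zeta=S^{-1}(0,\eta)$ with $B^T\eta\ne0$. These give $u_1+v_2\le0$ and $v_1+u_2\le0$. If $\det B=0$, take $\zeta=(0,\xi)$ with $B\xi=0$ to get $u_1+u_2\le0$.

From now on the exponents are admissible.

\medskip\emph{The lower bound.} By Lemma \ref{real}, it suffices to find a realized quadruple whose value $g_1^{v_1}l_1^{u_1}g_2^{v_2}l_2^{u_2}$ is $\gtrsim\Phi$. In Proposition \ref{digits} take $\nu=\min\{n_{gg},n_{ll}\}$ if $\min\{v_1,v_2\}>\max\{u_1,u_2\}$, and $\nu=1$ otherwise. Assign each number to the side on which it receives the larger exponent. The resulting value is
\[
\Phi_0=n_{gg}^{\max\{v_1,v_2\}}n_{gl}^{\max\{v_1,u_2\}}n_{lg}^{\max\{u_1,v_2\}}n_{ll}^{\max\{u_1,u_2\}}\,\nu^{\min\{v_1,v_2\}-\max\{u_1,u_2\}}.
\]
We have $\Phi=\Phi_0$ except in the three cases below. In each of them $\max\{u_1,u_2\}>0\ge\min\{v_1,v_2\}$, so $\nu=1$.

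Suppose that $u_1+u_2>0$. Then $\det B\ne0$, $v_1+u_2\le0$ and $u_1+v_2\le0$. Hence
\[
\Phi=\Phi_0\,m^{u_1+u_2}\,n_{ll}^{(\min\{u_1,u_2\})_+}.
\]
If $\min\{u_1,u_2\}\le0$, Proposition \ref{random}(ii) supplies the missing factor. Otherwise we assign $n_{ll}$ to $f$ and apply parts (i) and (ii) in turn.

Suppose that $v_1+2u_2>\max\{v_1,u_2\}$, that is, $u_2>0$ and $v_1+u_2>0$. Then $B=0$, $u_1+u_2\le0$ and $u_1+v_2<0$. Assigning $n_{gl}=\delta$ to $h$, and the other numbers as before, gives the value $\Phi\,\delta^{-(v_1+u_2)}$. Proposition \ref{random}(iii) supplies the missing factor.

The case $v_2+2u_1>\max\{u_1,v_2\}$ follows from the previous one by the symmetry \eqref{sym}, which is valid for realized quadruples and arbitrary real $u_i,v_i$.

\medskip\emph{The upper bound: two reductions.} Call an admissible quadruple of exponents \emph{good} if $N\lesssim\Phi$ holds for it. We record two facts.

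\smallskip
(R1) \emph{The exponents in Proposition \ref{atoms} are good.} Indeed, in both parts of that proposition the bound equals $\Phi$, as one sees from $n_{gg}n_{lg}=\alpha$ and $n_{gl}n_{ll}=\sigma/\alpha$.

\smallskip
(R2) \emph{Let $q_1\le\min\{1,p_2,q_2\}$. If $\det B\ne0$, $p_2\le\tilde p\le\min\{2,p_1\}$ and $(p_1,q_1,\tilde p,q_2)$ is good, then so is $(p_1,q_1,p_2,q_2)$. The same holds if $B=0$, $q_2\le\tilde q\le\min\{2,p_1\}$ and $(p_1,q_1,p_2,\tilde q)$ is good.}

In the first case, as $p_2$ varies up to $\tilde p$ we have $u_2\ge0$, $u_1+u_2\ge0$ and $v_1\le-u_2$. So the exponents of $n_{gl}$, $n_{ll}$, $m$ in \eqref{Phi} are $u_2$, $u_2+(u_1)_+$, $u_1+u_2$, and the last factor is $1$. Thus $\Phi$ depends on $p_2$ only through $(n_{gl}n_{ll}m)^{u_2}=(\delta/|\det B|)^{u_2}$. In the second case $n_{gg}=1$, the last factor is again $1$, and the exponent of $n_{lg}=\alpha$ is $v_2+2(u_1)_+$. Thus $\Phi$ depends on $q_2$ only through $\alpha^{v_2}$. Now (R2) follows from Proposition \ref{bern}.

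\medskip\emph{Exponents in $\{1,2,\infty\}$.} By (R1) and duality, we may assume that $(p_1,q_1)\ne(1,1)$ and $(p_2,q_2)\ne(\infty,\infty)$.

(a) Let $\max\{p_1,q_1\}\le\min\{p_2,q_2\}$. Then both sides equal $2$, and $N\lesssim1$ by unitarity and the inclusions. If one of the two spaces is $L^2$, then $\Phi=1$. Up to duality, three cases remain:
\[
\begin{array}{c|ccc}
(p_1,q_1,p_2,q_2)&(2,1,2,\infty)&(1,2,2,\infty)&(1,2,\infty,2)\\ \hline
\Phi&\beta^{-1/2}&(\beta/\alpha)^{1/2}&\min\{1,\alpha\delta/\sigma\}^{1/2}
\end{array}
\]
The first two are Proposition \ref{TT}. For the third, Proposition \ref{atoms}(i) and duality give
\[
N(S;1,1,\infty,1)\lesssim\alpha\sigma^{-1/2},\qquad N(S;1,\infty,\infty,\infty)\lesssim\delta\sigma^{-1/2},
\]
and interpolation at the midpoint gives $N\lesssim(\alpha\delta/\sigma)^{1/2}$.

(b) Let $p_1>p_2$. Then $\det B\ne0$ and $q_1\le p_2<p_1\le q_2$. If $(p_1,p_2)=(2,1)$, then (R2) with $\tilde p=2$ reduces the claim to (a). Duality then settles $(p_1,p_2)=(\infty,2)$. In turn, (R2) with $\tilde p=2$ settles $(p_1,p_2)=(\infty,1)$.

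(c) Let $p_1>q_2$. Then $B=0$ and $q_1\le q_2<p_1\le p_2$. If $p_1=\infty$, the dual exponents fall under Proposition \ref{atoms}(ii). If $p_1=2$, then $q_1=q_2=1$, and (R2) with $\tilde q=2$ reduces the claim to (a).

The only other possibility, $q_1>p_2$, is dual to (c).

\medskip\emph{Exponents in $[1,\infty]$.} Let $\omega=(u_1,v_1,u_2,v_2)\in[-\frac12,\frac12]^4$. For $0<t<\frac12$, let $\omega_t$ be obtained by applying to each coordinate the map
\[
a\longmapsto\tfrac12\operatorname{sgn}(a)\,\mathbf 1_{\{|a|>t\}}.
\]
Then $\omega=2\int_0^{1/2}\omega_t\,dt$, which is a finite convex combination of points of $\{0,\pm\frac12\}^4$. The map is odd and nondecreasing. Hence every non-strict inequality between two of the numbers $0,\pm u_i,\pm v_i$ that holds at $\omega$ also holds at $\omega_t$. In particular each $\omega_t$ is admissible. These inequalities also determine which entries attain the maxima and minima in the exponents of \eqref{Phi}. Therefore
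\[
\log\Phi(\omega)=2\int_0^{1/2}\log\Phi(\omega_t)\,dt.
\]
The convexity of $\log N^*$ (Subsection \ref{interp}) now shows that $\omega$ is good.

\medskip\emph{Exponents below $1$.} Put $r=\min\{p_2,q_2\}$. If $r\ge1$, replace $p_1$ and $q_1$ by $\max\{1,p_1\}$ and $\max\{1,q_1\}$. This enlarges the source space, preserves \eqref{adm}, and does not change $\Phi$. So the exponents are good.

Let $r<1$. If $q_1>r$, then $r=p_2$, hence $B=0$ and $p_1\le p_2$, and (R1) applies. It also applies if $\max\{p_1,q_1\}\le r$. There remains the case $q_1\le r<p_1$. If $B\ne0$, then $p_1\le q_2$, so $r=p_2<p_1$ and $\det B\ne0$; we use (R2) with $\tilde p=\min\{1,p_1\}$. If $B=0$, then $p_1\le p_2$, so $r=q_2$; we use (R2) with $\tilde q=\min\{1,p_1\}$. In both cases the new exponents are good: if $p_1\ge1$ the new target exponents are at least $1$, and if $p_1<1$ they fall under Proposition \ref{atoms}(i).
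\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $u_2=-v_1=\frac1p-\frac12$ and $v_2=-u_1=\frac1q-\frac12$. So the last factor of \eqref{Phi} is $1$, and
\[
\Phi=\beta^{\max\{-u_2,v_2\}}\,n_{gl}^{|u_2|}\,n_{lg}^{|v_2|}\,n_{ll}^{\max\{-v_2,u_2,u_2-v_2\}}\,m^{u_2-v_2}.
\]
Now use $n_{gl}n_{ll}m=\delta_*$, $n_{lg}n_{ll}m=\alpha_*$ and $n_{gg}n_{gl}n_{lg}n_{ll}=\sigma$. The last assertion follows from \eqref{adm}.
\end{proof}

\begin{remark}
The Fourier transform is a metaplectic operator and maps $M^{p,q}$ onto $W^{p,q}$. So the norm of $\mu(S):M^{p_1,q_1}\to M^{p_2,q_2}$ is given by Theorem \ref{main} applied to $\left(\begin{smallmatrix}D&-C\\-B&A\end{smallmatrix}\right)$. Norms between a modulation space and a Wiener amalgam space are obtained in the same way. Taking $(p_1,q_1)=(p_2,q_2)$ recovers the unweighted characterization of \cite{FS} and, when $B=C=0$, the dilation theorem of \cite{GLZ}. Taking $(1,1,\infty,\infty)$ recovers the bound $\sigma^{-1/2}$ of \cite{CaNT}.
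\end{remark}

\section{Applications to the Schr\"odinger equation}

Let $H$ be the Weyl quantization of a real quadratic form on $\R^{2d}$. The solution of $i\partial_tu+Hu=0$, $u(0)=u_0$, is $e^{itH}u_0=\mu(S_t)u_0$, where $S_t$ is the associated linear Hamiltonian flow \cite{Fo}. So Theorem \ref{main} gives the order of every fixed-time estimate between the spaces $W^{p,q}$. A subscript $t$ will indicate quantities attached to $S_t$.

\begin{corollary}
Suppose that $\det B_t\neq0$. For $2\le r\le\infty$, uniformly in $H$ and $t$,
\[
\|e^{itH}\|_{W(\Fur L^r,L^{r'})\to W(\Fur L^{r'},L^r)}\asymp\Big(\frac{\alpha_t\delta_t}{\beta_t|\det B_t|^2}\Big)^{\frac12-\frac1r}.
\]
For all admissible exponents and $|t|\le T$, with constants that also depend on $H$ and $T$,
\[
\|e^{itH}\|_{W^{p_1,q_1}\to W^{p_2,q_2}}\asymp|\det B_t|^{-(\frac1{p_2}-\frac1{p_1})_+}.
\]
\end{corollary}

\begin{proof}
The first formula is Corollary \ref{cor} with $(p,q)=(r',r)$. For the second, the quantities \eqref{inv} are $\asymp1$ on bounded time intervals.
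\end{proof}

\subsection{Isotropic potentials}
Let $H=-\frac1{4\pi}\Delta+\kappa\pi|x|^2$ with $\kappa=0$, $1$ or $-1$. Put $b_t=t$, $\sin t$ or $\sinh t$ respectively. Then $B_t=\pm b_tI$, and the four quantities \eqref{inv} are all $\asymp\la b_t\ra^d$. For $b_t\ne0$, the propagator is therefore bounded exactly when $q_1\le\min\{p_2,q_2\}$ and $p_1\le q_2$, and then
\[
\|e^{itH}\|_{W^{p_1,q_1}\to W^{p_2,q_2}}\asymp\la b_t\ra^{d\max\{\frac12-\frac1{q_1},\,\frac1{q_2}-\frac12\}}\Big(\frac{\la b_t\ra}{|b_t|}\Big)^{d(\frac1{p_2}-\frac1{p_1})_+}.
\]
In particular, the estimates from $W^{r,r'}$ to $W^{r',r}$ proved in \cite[Section 5]{CN} for $\kappa=\pm1$ have the right order at every time. For $\kappa=0$, the sharpness of their rates as $t\to0$ and $t\to\infty$ was shown in \cite{CN2}.

\subsection{An anisotropic example}\label{aniso}
Consider the norm from $W(\Fur L^1,L^2)$ to $W(\Fur L^\infty,L^2)$. By Theorem \ref{main} it is $\asymp\min\{1,\alpha\delta/\sigma\}^{1/2}$ for every $S$. In dimension one, it is $\asymp1$ for $H'=-\frac1{4\pi}\partial_{x_1}^2$, where $\alpha_t\asymp\delta_t\asymp\sigma_t\asymp\la t\ra$. It is $\asymp\la t\ra^{-1/2}$ for $H''=\pi x_2^2$, where $\alpha_t\asymp\delta_t\asymp1$ and $\sigma_t\asymp\la t\ra$.

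For $H=H'+H''$ on $\R^2$ we have $\alpha_t\delta_t\asymp\sigma_t\asymp\la t\ra^2$. So the norm of $e^{itH}=e^{itH'}\otimes e^{itH''}$ is $\asymp1$, although the product of the two one-dimensional norms tends to zero. Thus the estimate for a product of operators cannot in general be read off from its factors, as it can for the dilations of a single space in \cite{GLZ}.

\end{document}
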